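\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{slashed}

\title{Explaining the DAMPE Peak by Secluded Dark Matter Without Degenerate Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Secluded dark matter (DM) explanations of the DAMPE electron peak require a mediator whose mass lies within $0.5\%$ of the DM mass. We propose annihilation into a light scalar and one heavy mediator, with mass somewhat below twice the DM mass. The width of the electron line is then linear in the mass mismatch, instead of growing as its square root. The allowed mass window widens to $8.4\%$ for a 40 GeV scalar. It tends to $9.5\%$ for a massless scalar, which we show to be the kinematic maximum. In a Dirac DM model with lepton-specific couplings, the injected line agrees with that of the degenerate cascade to $0.4\%$, and the present annihilation cross section is at least the thermal one. The electron coupling can be as small as $10^{-6}$, far below the reach of LEP2 and direct detection. At such couplings, thermal dissociation of the mediator delays freeze-out and raises the present cross section to 5--10 times the thermal value, without Breit-Wigner or Sommerfeld enhancement. For the same sub-halo, our benchmark lines are 3 to 36 times brighter than in the model with doubly charged mediators.}

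\begin{document}
\maketitle

\section{Introduction}

Dark matter (DM) has so far been observed only through gravity. Cosmic electrons are a useful probe of its other interactions. At TeV energies they cool within about a kiloparsec, so a narrow feature in their spectrum would indicate a nearby and almost monochromatic source.

The DAMPE spectrum \cite{DAMPE} contains a candidate feature near 1.4 TeV. Its global significance is modest \cite{Fowlie}, and CALET has not confirmed it \cite{CALET}. We use it as a benchmark, but our formulas apply to any narrow electron line. The feature can be fitted by DM annihilation in a sub-halo $0.1$--$0.3$ kpc away \cite{Yuan}, and the proposed models fall into two classes. In the first, DM annihilates directly into lepton pairs \cite{Yuan,Athron,LiuLiu,LiuLiuSu}. The relic density then requires a sizable electron coupling, which is tested by LEP2 and by loop-induced nuclear scattering. In the second, DM annihilates into on-shell mediators that later decay to leptons \cite{Zu,Cao,LWWY}. Such models can be secluded \cite{Pospelov}, since the electron coupling only has to make the mediators decay. Liu, Wang, Wang and Yang \cite{LWWY} built a model of this class with doubly charged scalars, whose decays to electrons are selected by the Froggatt-Nielsen mechanism \cite{FN}.

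The second class has two drawbacks. First, a narrow peak requires degenerate masses. Refs.~\cite{Zu,LWWY} use a mediator-to-DM mass ratio of at least $0.995$, and Ref.~\cite{Cao} limits the splitting to about 17 GeV. Second, the degeneracy suppresses the phase space, more strongly today than at freeze-out. A symmetry can account for the degeneracy of a neutral mediator \cite{FanReece,Kopp}, but the suppression remains. Ref.~\cite{LWWY} considered raising the rate with a tuned Breit-Wigner pole or with a new long-range force. To our knowledge, all secluded explanations of the peak rely on a pair of nearly degenerate mediators.

We propose to remove both drawbacks with the channel
\begin{equation}
\chi\bar\chi\to X\phi,\qquad X\to e^+e^-,\qquad m_\phi\ll M\lesssim 2m,
\label{channel}
\end{equation}
where $m$, $M$ and $m_\phi$ are the masses of $\chi$, $X$ and $\phi$. The light scalar takes almost all of the released energy, and $X$ decays nearly at rest. The mass window is 17 times wider than in the degenerate cascade, close to the largest possible factor of 19. The rate is enhanced because the scalar is soft. It is enhanced further, relative to the thermal value, if $X$ lives long enough to be dissociated in the early universe.

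Several ingredients are known. Box spectra for equal and unequal mediator masses were given in Refs.~\cite{Ibarra1,Ibarra2}, and polarization effects in Ref.~\cite{Heeck}. The $s$-wave cross section into a vector and a scalar was computed by Bell, Cai and Leane \cite{Bell}, and dark initial-state radiation was studied in Ref.~\cite{BellISR}. Our treatment of dissociation follows that of DM bound states \cite{Petraki}, with an elementary particle in place of the bound state. Other ways of obtaining a large present cross section from a long-lived partner appear in Refs.~\cite{Dror,Hoskinson}. What is new here is the use of the region \eqref{channel} as a source of lines, the optimality of its mass window, and its thermal history. All numbers below follow from closed formulas, and we make no new fit to the data.

Section~\ref{sec2} derives the mass window for a general cascade and the rate of the degenerate one. Section~\ref{sec3} presents the model, its two freeze-out scenarios and its constraints. Section~\ref{sec4} concludes.

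\section{Cascade annihilation with mediators of unequal masses}\label{sec2}

Let two DM particles at rest annihilate into $X$ and any number of other particles, whose masses sum to $\mu$. If $X$ has energy $q_0$, momentum $k$ and velocity $\beta=k/q_0$, its decay electrons have energy
\begin{equation}
E_e=\frac{q_0}{2}(1+\beta c),\qquad -1\le c\le 1,
\label{Ee}
\end{equation}
where $c$ is the cosine of the decay angle in the $X$ frame. Thus $\beta$ is the relative half-width of the line. The ratio $0.995$ of Refs.~\cite{Zu,LWWY} corresponds to $\beta\le\beta_*=0.1$, and we impose the same condition.

The other particles have a total invariant mass $W\ge\mu$, with equality when they move together. Energy conservation reads
\begin{equation}
2m=\sqrt{M^2+k^2}+\sqrt{W^2+k^2}.
\end{equation}
The right side increases with $k$ and with $W$, so the largest $k$ occurs at $W=\mu$. Let $\gamma_*=(1-\beta_*^2)^{-1/2}$. The channel is open, with $\beta\le\beta_*$ throughout its phase space, if and only if
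\begin{equation}
M+\mu<2m\le\gamma_*M+\sqrt{\mu^2+\beta_*^2\gamma_*^2M^2}.
\end{equation}
With $r=\mu/M$, the fractional width of this window is
\begin{equation}
w(r)\equiv1-\frac{m_{\min}}{m_{\max}}
=1-\frac{1+r}{\gamma_*+\sqrt{r^2+\beta_*^2\gamma_*^2}}.
\label{window}
\end{equation}
The denominator exceeds the numerator by $\gamma_*-1+\sqrt{r^2+\beta_*^2\gamma_*^2}-r$. This excess is positive and decreases with $r$, while the numerator increases. Hence $w(r)$ is strictly decreasing. There are two cases of interest.

\begin{itemize}
\item {\bf A degenerate pair}:

For $r=1$ we recover the usual condition,
\begin{equation}
w(1)=1-\sqrt{1-\beta_*^2}\simeq\beta_*^2/2=0.50\%.
\end{equation}
The rate is also limited. For the interaction $\lambda_2|S|^2|T|^2$ between the DM field $S$ and the doubly charged scalar $T$ of Ref.~\cite{LWWY},
\begin{equation}
\sigma v=\frac{\lambda_2^2\beta_f}{32\pi m_S^2},\qquad \beta_f\simeq\sqrt{\beta^2+E/m_S},
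\end{equation}
where $E$ is the kinetic energy of the incoming pair.

The relic density fixes the thermal cross section averaged over temperatures between zero and the freeze-out temperature $T_f\simeq m_S/25$; see Eq.~\eqref{relic} below. For DM that is not self-conjugate, this average must equal \cite{Steigman}
\begin{equation}
\sigma_{\rm th}\simeq4.4\times10^{-26}\,{\rm cm^3/s}=3.8\times10^{-9}\,{\rm GeV^{-2}}.
\end{equation}
The Maxwell distribution gives $\langle\sqrt E\rangle=2\sqrt{T/\pi}$, so $\sqrt{E/m_S}$ averages to $4/(3\sqrt{25\pi})=0.15$. By convexity, $\beta_f$ averages to at least $(\beta^2+0.15^2)^{1/2}$. The present cross section $\sigma_T$ therefore obeys
\begin{equation}
\frac{\sigma_T}{\sigma_{\rm th}}\le\frac{\beta}{\sqrt{\beta^2+0.15^2}}\le0.55.
\label{deg}
\end{equation}
For $m_S=3$ TeV the same average requires $\lambda_2\approx4$. The value near $1.7$ quoted in Ref.~\cite{LWWY} is close to what one finds if $\beta_f$ is omitted.

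Coulomb attraction in the final state \cite{CuiLuo} replaces $\beta_f$ by $4\pi\alpha/(1-e^{-4\pi\alpha/\beta_f})$. This still increases with $\beta_f$, so $\sigma_T$ remains below $\sigma_{\rm th}$.

\item {\bf A heavy mediator with a light partner}:

The maximum of Eq.~\eqref{window} is at $r=0$:
\begin{equation}
w(r)\le w(0)=1-\sqrt{\frac{1-\beta_*}{1+\beta_*}}=9.5\%.
\label{opt}
\end{equation}
No choice of the number or masses of the partners keeps the whole phase space at $\beta\le\beta_*$ over a wider window. The gain over the degenerate pair is about $2/\beta_*$, so it is larger for narrower lines.

The partner does not have to be very light. For $M=3$ TeV and $\mu=40$ GeV,
\begin{equation}
1520\ {\rm GeV}<m\le1660\ {\rm GeV},\qquad w=8.4\%.
\label{range}
\end{equation}
The center of the line stays between 1500 and 1508 GeV over this range.
\end{itemize}

\section{Dirac fermion dark matter with heavy and light mediators involving lepton-specific interactions}\label{sec3}

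We realize the second case with a Dirac fermion $\chi$, a massive $U(1)_X$ gauge boson $X_\mu$ and a real scalar $\phi$. A conserved $\chi$ number makes the DM stable. The interactions are
\begin{equation}
{\cal L}\supset-g\,X_\mu\bar\chi\gamma^\mu\chi-y\,\phi\bar\chi\chi
-g_eX_\mu\bar e_R\gamma^\mu e_R-y_e\,\phi\,\bar ee,
\label{L}
\end{equation}
with $g,y<1$ and $g_e,y_e\ll1$. We take the other couplings of $\phi$, including its mixing with Higgs fields, to be negligible. The decay widths are
\begin{equation}
\Gamma\equiv\Gamma_X=\frac{g_e^2M}{24\pi},\qquad \Gamma_\phi=\frac{y_e^2m_\phi}{8\pi}.
\end{equation}
Unless stated otherwise, $M=3$ TeV, $m_\phi=40$ GeV and $y_e=10^{-5}$. The finite correction to $m_\phi$ from the $\chi$ loop is of order $ym/2\pi$, which is comparable to $m_\phi$ for the couplings found below.

\begin{table}[h]
\centering
\caption{Charges in a completion of Eq.~\eqref{L}. The horizontal charges of the Standard Model leptons are those of Ref.~\cite{LWWY}.}
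\label{tab1}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$\chi$&$\phi$&$\Phi$&$F_\pm$&$L_e,e_R$&$L_{\mu,\tau},\mu_R,\tau_R$\\ \hline
$U(1)_X$&1&0&$Q$&$\pm Q$&0&0\\ \hline
$U(1)_H$&0&0&0&$-2$&$-2$&1\\ \hline
\end{tabular}
\end{table}

The lepton-specific couplings can be generated with the fields of Table~\ref{tab1}. The scalar $\Phi$ gives $X$ its mass. The $F_\pm$ are vector-like leptons with the Standard Model charges of $e_R$ and a common mass $M_F\sim\langle\Phi\rangle$. They and the radial mode of $\Phi$ are heavier than $2m$. The terms $\lambda_+\Phi\bar F_{+L}e_R+\lambda_-\Phi^*\bar F_{-L}e_R$ give
\begin{equation}
g_e=Qg\,(\theta_+^2-\theta_-^2),\qquad \theta_\pm=\lambda_\pm\langle\Phi\rangle/M_F.
\end{equation}
Mixing with $\mu_R$ or $\tau_R$ costs three powers of the Froggatt-Nielsen parameter, about $10^{-3}$. The coupling $y_e$ comes from the operator $\phi\bar L_eHe_R$, which is generated by a further vector-like lepton with horizontal charge $-2$.

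For $\lambda_+=\lambda_-$ the theory has an exact dark charge conjugation,
\begin{equation}
X\to-X,\qquad \chi\leftrightarrow\chi^c,\qquad \Phi\leftrightarrow\Phi^*,\qquad F_+\leftrightarrow F_-.
\end{equation}
It forbids $g_e$, kinetic mixing, and the decay of $X$ into any number of scalars $\phi$. A small $g_e$ is therefore technically natural. If $\lambda_+\ne\lambda_-$ is the only breaking, kinetic mixing is a loop factor times $g_e$, and $X$ decays almost entirely to electrons.

We now compute the annihilation. Define $\Delta=2m-M$. For DM at rest, $\phi$ has four-momentum $\ell=(\omega,-{\bf q})$ and $X$ has $(q_0,{\bf q})$, where
\begin{equation}
\omega=\frac{4m^2-M^2+m_\phi^2}{4m}\simeq\Delta,\qquad q_0=2m-\omega,\qquad k=|{\bf q}|=\sqrt{\omega^2-m_\phi^2}.
\end{equation}
The scalar is emitted from either incoming line. Both propagators have the denominator $-D$, with $D=(4m^2-M^2-m_\phi^2)/2$. Let $\epsilon^\mu$ be the conjugate polarization vector of $X$. The Dirac equation reduces the sum of the two diagrams to
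\begin{equation}
{\cal M}=-\frac{gy}{D}\,\bar v\left(4m\slashed\epsilon+[\slashed\ell,\slashed\epsilon]\right)u.
\end{equation}
At rest, $\bar v\gamma^0=-\bar v$ and $\bar v\gamma^0u=\bar v\gamma^i\gamma^ju=0$. With $J^i=\bar v\gamma^iu$ this gives
\begin{equation}
{\cal M}=\frac{2gy}{D}\left(q_0\boldsymbol\epsilon-\epsilon^0{\bf q}\right)\cdot{\bf J}.
\end{equation}
The spin average of $J^iJ^{j*}$ is $2m^2\delta^{ij}$. The squared length of the vector in brackets is $q_0^2$ for each transverse polarization and $M^2$ for the longitudinal one. Using $\sigma v=\overline{|{\cal M}|^2}\,k/(32\pi m^3)$, we obtain
\begin{equation}
\sigma_0\equiv(\sigma v)_{v=0}
=\frac{g^2y^2\,k\,(2q_0^2+M^2)}{\pi m\,(4m^2-M^2-m_\phi^2)^2}
\simeq\frac{3g^2y^2}{4\pi m}\frac{k}{\omega^2}.
\label{sigma0}
\end{equation}
The exact form agrees with Eq.~(5.3) of Ref.~\cite{Bell}, where $y_\chi=\sqrt2\,y$. For $m_\phi\ll\Delta$ it grows as $1/\Delta$, so a narrower line has a larger rate.

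The competing channels are small. The $XX$ channel is closed. The $\phi\phi$ channel is $p$-wave and is of order $10^{-3}\sigma_{\rm th}$ or less at freeze-out. The direct channel has
\begin{equation}
(\sigma v)_{e^+e^-}=\frac{g^2g_e^2m^2}{2\pi(4m^2-M^2)^2},
\label{direct}
\end{equation}
which is below $0.3\%$ of $\sigma_0$ at our benchmark points.

The polarization weights also fix the line shape. Averaged over $e^+$ and $e^-$, a transverse $X$ decays with distribution $\frac38(1+c^2)$ and a longitudinal one with $\frac34(1-c^2)$. Weighting these by $2q_0^2$ and $M^2$, and using Eq.~\eqref{Ee}, we find
\begin{equation}
\frac{dN}{dE_e}=\frac2k\left[1+\frac{\beta^2}{3-\beta^2}\,\frac{3c^2-1}{2}\right],\qquad
c=\frac{2E_e-q_0}{k}\in[-1,1].
\label{shape}
\end{equation}
For $\beta\le0.1$ this differs by less than $0.4\%$ from the flat box of the degenerate cascade. Propagation is linear, so existing fits to that box apply to our line.

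For example, Ref.~\cite{Zu} fits the peak with a DM mass of 3 TeV, a mass ratio of $0.995$ and $\langle\sigma v\rangle=3.4\times10^{-26}\,{\rm cm^3/s}$. Its sub-halo has mass $1.9\times10^7M_\odot$ and lies $0.1$ kpc away. We read this cross section with the usual self-conjugate normalization. The same line, in shape and strength, is then injected by
\begin{equation}
m=1651\ {\rm GeV},\qquad M=2985\ {\rm GeV},\qquad \sigma_0=4.1\times10^{-26}\,{\rm cm^3/s}.
\end{equation}
This cross section is close to $\sigma_{\rm th}$, and $M/2m=0.90$.

The decay $\phi\to e^+e^-$ adds a soft box at $E_e<\omega\lesssim300$ GeV. Close to a steady source, the flux is the injected spectrum divided by the diffusion coefficient, which we take to scale as $E_e^{1/3}$. Consider $E_e^3$ times the flux, with the peak at $E_0=1.5$ TeV spread over $\delta E\simeq300$ GeV. The height of the soft box relative to the peak is then about $(\omega^2\delta E/E_0^3)(E_0/\omega)^{1/3}\lesssim2\%$.

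To compare line strengths, note that $N$ leptons per annihilation are injected at the rate $N\sigma v\rho^2/(4m^2)$. Our line has $N=2$. The doubly charged model with the same central energy has $N=4$ and $m_S=q_0$. For the same sub-halo, Eq.~\eqref{deg} gives the brightness ratio
\begin{equation}
{\cal B}=\frac{2}{(1+\omega/q_0)^2}\frac{\sigma_0}{\sigma_T}
\ge\frac{3.6}{(1+\omega/q_0)^2}\frac{\sigma_0}{\sigma_{\rm th}}.
\label{bright}
\end{equation}

It remains to determine $\sigma_0$ from the relic density. We use Maxwell-Boltzmann statistics and work to leading order in $\Delta/m$ and $T/m$. The scalar stays in equilibrium, since $\Gamma_\phi\simeq2\times10^{-10}$ GeV is far above the Hubble rate $H(T_f)\simeq5\times10^{-15}$ GeV.

A pair with kinetic energy $E$ annihilates according to the last form of Eq.~\eqref{sigma0}, with $\omega=\Delta+E$. The function $k/\omega^2$ decreases for $\omega\ge\sqrt2m_\phi$. We assume $\Delta\ge\sqrt2m_\phi$, which removes only the lowest 9 GeV of the range \eqref{range}. Since $k/\omega$ increases with $\omega$, we have $\sigma_0\Delta/(\Delta+E)\le\sigma v\le\sigma_0$. Jensen's inequality and $\langle E\rangle=3T/2$ then bound the thermal average $a(T)=\langle\sigma v\rangle$:
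\begin{equation}
\frac{\sigma_0}{1+3T/2\Delta}\le a(T)\le\sigma_0.
\label{abounds}
\end{equation}

Because $X$ is heavy, a thermal scalar can break it up through $X\phi\to\chi\bar\chi$ before it decays. Let $n=n_\chi=n_{\bar\chi}$. Detailed balance gives the dissociation rate
\begin{equation}
\Gamma_d=a\,\frac{n_{\rm eq}^2}{n_X^{\rm eq}}
=\frac43\,a\left(\frac{m^2T}{2\pi M}\right)^{3/2}e^{-\Delta/T},
\label{Gd}
\end{equation}
and the Boltzmann equations are
\begin{align}
\dot n+3Hn&=-an^2+\Gamma_dn_X,\\
\dot n_X+3Hn_X&=an^2-\Gamma_dn_X-\Gamma(n_X-n_X^{\rm eq}).
\end{align}
We require $\Gamma\gg H\Delta/T$ at freeze-out. The omitted reaction $X\chi\to\phi\chi$ then has no effect, as its rate per $X$ is at most of order $na\sim H$ at that time. The left side of the second equation can also be dropped, which gives $n_X-n_X^{\rm eq}=a(n^2-n_{\rm eq}^2)/(\Gamma+\Gamma_d)$. Substituting into the first equation,
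\begin{equation}
\dot n+3Hn=-a_{\rm eff}(n^2-n_{\rm eq}^2),\qquad a_{\rm eff}=\frac{a}{1+\Gamma_d/\Gamma}.
\label{aeff}
\end{equation}
We have $n\ge n_{\rm eq}$ throughout, so a smaller $a_{\rm eff}$ leaves a larger abundance. Since $a_{\rm eff}\le\sigma_0$ at all temperatures, the observed abundance requires
\begin{equation}
\sigma_0\ge\sigma_{\rm th}.
\end{equation}
This reverses the inequality \eqref{deg} and gives ${\cal B}\gtrsim3$.

For a quantitative result, we neglect $n_{\rm eq}$ below $T_f\simeq m/25$. The yield $Y=n/s$ then obeys $1/Y_\infty\simeq\sqrt{\pi/45}\,M_{\rm Pl}\int_0^{T_f}g_*^{1/2}a_{\rm eff}\,dT$. Treating $g_*^{1/2}$ as constant, which is accurate to about $10\%$ here, the relic condition becomes
\begin{equation}
\int_0^{T_f}a_{\rm eff}(T)\,dT=\sigma_{\rm th}T_f.
\label{relic}
\end{equation}
The size of $g_e$ selects one of two scenarios.

\begin{itemize}
\item {\bf Scenario I: prompt decay}.

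If $\Gamma\gg\Gamma_d(T_f)$, then $a_{\rm eff}=a$. For $\Delta=200$ GeV this means $g_e\gg2\times10^{-3}$. Inserting Eq.~\eqref{abounds} into Eq.~\eqref{relic} gives
\begin{equation}
1\le\frac{\sigma_0}{\sigma_{\rm th}}\le\frac{t}{\ln(1+t)},\qquad t=\frac{3T_f}{2\Delta}.
\label{prompt}
\end{equation}

\item {\bf Scenario II: freeze-out delayed by dissociation}.

For smaller $g_e$, nearly every $X$ formed at $T_f$ is broken up again. Annihilation becomes effective only at the lower temperature $T_d=\Delta/u_d$ where $\Gamma_d=\Gamma$. With $u=\Delta/T$, Eq.~\eqref{Gd} gives
\begin{equation}
a_{\rm eff}\simeq\frac{\sigma_0}{1+(u_d/u)^{3/2}e^{u_d-u}}.
\end{equation}
This is a step of unit width at $u=u_d\gg1$, so the integral in Eq.~\eqref{relic} equals $\sigma_0T_d$ up to small corrections. The variation of $a(T)$ changes it by at most $3/(4u_d)$, and the width of the step by about $\pi^2/(3u_d^2)$. Both are below $5\%$ here. Therefore
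\begin{equation}
\frac{\sigma_0}{\sigma_{\rm th}}=\frac{T_f}{T_d}=\frac{T_f}{\Delta}\,u_d.
\label{boost}
\end{equation}
Inserting this into $\Gamma_d(T_d)=\Gamma$ fixes $u_d$:
\begin{equation}
u_d+\frac12\ln u_d=\ln\left[\frac{4\sigma_{\rm th}T_f}{3\Gamma\Delta}\left(\frac{m^2\Delta}{2\pi M}\right)^{3/2}\right].
\label{ud}
\end{equation}
The present cross section depends on $g_e$ only logarithmically. It does not depend on $g$ and $y$, whose product is then fixed by Eq.~\eqref{sigma0}. Kinetic decoupling of $\chi$ would only move $a$ closer to $\sigma_0$, so it does not affect the result. For $g_e=10^{-6}$ we have $\Gamma/H(T_d)>10^5$, which justifies Eq.~\eqref{aeff}.

A Breit-Wigner pole below threshold \cite{Ibe} needs a much closer mass relation for the same gain. The direct channel \eqref{direct} falls as $\Delta^2/(\Delta+E)^2$. If it set the relic density, the same Jensen argument would limit its gain to $1+3T_f/2\Delta$. A factor of ten would need $\Delta\lesssim10$ GeV, whereas Eq.~\eqref{boost} gives that factor at $\Delta=100$ GeV.
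\end{itemize}

\begin{table}[h]
\centering
\caption{Tree-level benchmark points for $M=3$ TeV and $m_\phi=40$ GeV, from Eqs.~\eqref{sigma0}, \eqref{bright}, \eqref{prompt}, \eqref{boost} and \eqref{ud}. The last column uses the largest $\sigma_T$ allowed by Eq.~\eqref{deg}.}
\label{tab2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
&$m$ [GeV]&$\beta$&$g_e$&$u_d$&$\sigma_0/\sigma_{\rm th}$&$gy$&${\cal B}$\\ \hline
A&1600&0.063&$10^{-2}$&--&1.0--1.2&0.08&3.2--3.9\\ \hline
B&1600&0.063&$10^{-6}$&17.6&5.6&0.18&18\\ \hline
C&1550&0.030&$10^{-6}$&17.1&10.6&0.17&36\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab2} lists one point in Scenario I and two in Scenario II. We take $g=0.6$ for A and $g=0.8$ for B and C, so that $y\simeq0.13$ and $y\simeq0.22$, respectively. The main corrections and constraints are as follows.

\begin{itemize}
\item {\bf Threshold and Sommerfeld corrections}:

Near threshold, the $\chi\bar\chi$ loop gives $X$ the nonrelativistic self-energy $\Sigma(E)=\frac12\alpha_g\sqrt{-mE}$, where $\alpha_g=g^2/4\pi$. The scalar couples only to the $\chi\bar\chi$ component of a state. The physical $X$ is orthogonal to the incoming scattering state, so the overlap of their $\chi\bar\chi$ components is minus the overlap of their bare-$X$ components. The latter is proportional to $\sqrt Z/[\Delta+\Sigma(-\Delta)]$, with $Z^{-1}=1-\Sigma'(-\Delta)$. The rate is thus multiplied by
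\begin{equation}
R=(1+\eta/4)^{-1}(1+\eta/2)^{-2},\qquad \eta=\alpha_g\sqrt{m/\Delta}.
\end{equation}
For A, B and C this is $0.91$, $0.84$ and $0.79$. It is nearly the same at freeze-out and today, so it raises the required $gy$ by at most $13\%$ and leaves the signal almost unchanged.

In the Hulth\'en approximation \cite{Cassel}, scalar exchange gives a zero-velocity Sommerfeld factor $z^2/\sin^2z$, with $z^2=3y^2m/(2\pi m_\phi)$. This lies between $1.1$ and $1.4$, and there is no bound state. The factor is larger today than at freeze-out, so omitting it from Table~\ref{tab2} is conservative.

\item {\bf LEP2 and direct detection}:

Exchange of $X$ gives a four-electron interaction with scale $\sqrt{4\pi}M/g_e\gtrsim10^3$ TeV. The LEP2 limits are of order 10 TeV \cite{LEP}. The electron loop couples $X$ to the proton with strength $g_ee^2L/24\pi^2$, where $L\simeq25$ is the logarithm of $M_F^2$ over the squared momentum transfer. Hence
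\begin{equation}
\sigma_p\simeq\frac{m_p^2}{\pi M^4}\left(\frac{gg_ee^2L}{24\pi^2}\right)^2\simeq1.3\times10^{-46}\,(gg_e)^2\ {\rm cm^2}.
\end{equation}
This is $5\times10^{-51}\,{\rm cm^2}$ for A, about four orders of magnitude below the LZ limit \cite{LZ}. It is smaller still for B and C.

\item {\bf Indirect detection}:

For Dirac DM, Planck requires $f_{\rm eff}\sigma v/2m<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$ \cite{Planck}. Point C gives about $2\times10^{-28}$ in these units, even with $f_{\rm eff}=1$ and the Sommerfeld factor included.

The strongest constraint comes from the Galactic center. For a cuspy halo, the H.E.S.S. limits on the $e^+e^-$ channel reach thermal cross sections. A kiloparsec core weakens them by about two orders of magnitude \cite{HESS}. Point A is therefore marginal for a cusp, and points B and C require a core.

A nearby sub-halo is still needed. At fixed shape, its density can be lower than in the doubly charged model by $\sqrt{\cal B}\simeq2$--$6$. It remains subject to the gamma-ray and anisotropy tests of Ref.~\cite{Coogan}.
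\end{itemize}

\section{Conclusions}\label{sec4}

We have shown that secluded DM can produce the DAMPE line without a mediator degenerate with the DM. Annihilation into a heavy mediator and a light scalar injects the same line over a mass window of $8.4\%$, compared with $0.5\%$ in earlier cascade models. The kinematic maximum is $9.5\%$.

In the Dirac model, the present cross section is at least thermal, while that of the degenerate scalar cascade is at most $0.55$ of the thermal value at tree level. For feeble electron couplings, dissociation of the mediator delays freeze-out and raises the cross section by $T_f/T_d$, a factor of 5--10 at our benchmark points. The model still needs a nearby sub-halo, and the enhanced scenario needs a cored Galactic halo. Eqs.~\eqref{window} and \eqref{boost} do not depend on the DAMPE feature being confirmed, and they apply equally to mediators that decay into pairs of photons or neutrinos under the same freeze-out conditions.

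\end{document}
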